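\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\title{Denominator vectors as sums of dimension vectors over cluster-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\opp}{\operatorname{opp}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
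\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\clu}[1]{\widetilde{#1}}

\begin{document}

\begin{abstract}
Marsh and Reiten proved that, for a cluster-tilted algebra of tame type, each denominator vector of the associated cluster algebra is a sum of at most three dimension vectors of indecomposable rigid modules. They asked whether two suffice, and whether there is an analogue in wild type. We answer both questions. In tame type each denominator vector is the dimension vector of a rigid module with at most two indecomposable summands, and we determine exactly when two are needed. In wild type the same condition on the cluster-tilting object makes the number of summands unbounded. This happens already with four vertices. With at most three vertices, and more generally when the exchange matrix has rank at most two, one summand is always enough.
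\end{abstract}

\maketitle

\section*{Introduction}

Denominator vectors, or $d$-vectors, go back to the first paper of Fomin and Zelevinsky on cluster algebras~\cite{FZ02}. Comparing them with dimension vectors of modules was one of the earliest links between cluster algebras and representation theory.

Let $Q$ be a connected acyclic quiver, $T$ a cluster-tilting object in its cluster category $\C$, and $\Lambda=\End_{\C}(T)^{\opp}$ the cluster-tilted algebra, with quiver $Q_\Lambda$. The $d$-vector of a non-initial cluster variable of $\A(Q_\Lambda)$ lists the exponents in the denominator of its Laurent expansion. If $Q_\Lambda$ is acyclic, the $d$-vectors are the dimension vectors of the indecomposable rigid modules~\cite{BMRT07,CK06}.

For other $T$ the comparison is governed by certain regular summands. Call an indecomposable rigid regular module \emph{highest} if no rigid module in its AR-component has greater quasilength. In a tube of rank $r$, these are the modules of quasilength $r-1$. Buan, Marsh and Reiten~\cite{BMR09} showed that if $T$ has a highest summand, then some $d$-vector differs from the dimension vector of the corresponding $\Lambda$-module. The difference was computed in tame type by Buan and Marsh~\cite{BM10}. Fei~\cite{Fei} has described it for Jacobian algebras, and his results imply that it vanishes when there is no highest summand.

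Marsh and Reiten~\cite{MR16} found a $d$-vector of tame type which is not the dimension vector of any indecomposable $\Lambda$-module. This leads to the number $\ell(T)$, the least $\ell\leq\infty$ such that each $d$-vector of $\A(Q_\Lambda)$ is a sum of at most $\ell$ dimension vectors of indecomposable rigid $\Lambda$-modules. They proved that $\ell(T)\leq 3$ in tame type~\cite[Thm.\ 7.6]{MR16}, and left open both the bound $2$ and the wild case. We know of no later improvement. We prove the following (Theorems~\ref{t:tame}, \ref{t:wild} and~\ref{t:one}).

\smallskip
(A) If $Q$ is tame, then each $d$-vector is the dimension vector of a rigid $\Lambda$-module with at most two indecomposable summands. We have $\ell(T)=2$ if $T$ has a highest summand which is not quasisimple, and $\ell(T)=1$ otherwise.

\smallskip
(B) If $Q$ is wild and $T$ has a highest summand which is not quasisimple, then $\ell(T)=\infty$. There is no bound even if non-rigid summands are allowed.

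\smallskip
(C) If the exchange matrix of $Q$ has rank at most two, then $\ell(T)=1$ for all $T$.

\smallskip
In (A) we also list the cluster variables which need two summands. There are $\binom{r-1}{2}$ of them for each tube of rank $r$ containing a highest summand of $T$. The situation in (B) occurs for a quiver with four vertices, which is the smallest possible number by~(C). We also deduce that every wild tree with all valencies at most three has a cluster-tilting object with $\ell(T)=\infty$. We do not compute $\ell(T)$ for every wild $T$. The case left undecided is that in which the exchange matrix has rank at least four and $T$ has highest summands, all of them quasisimple.

The proof of (A) uses the formula of~\cite{BM10} and rigid modules found in~\cite{MR16}. For (B) and (C) we use an expression for denominators in an arbitrary cluster in terms of the Euler form of $Q$. It is a hereditary counterpart of~\cite[Thm.\ A]{Fei}. On the way to (C) we show that exchange matrices of rank at most two of acyclic type satisfy the duality for $d$-vectors studied by Reading and Stella~\cite{RS18}. They proved this duality for $2\times2$ matrices, for finite type and for certain surfaces.

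Section~\ref{s:setup} fixes notation, and Section~\ref{s:wings} deals with wings in regular components. We prove (A) in Section~\ref{s:two}. The formula for denominators is given in Section~\ref{s:denominators} and is applied to prove (B) in Section~\ref{s:wild}. Section~\ref{s:example} contains the example with four vertices, and Section~\ref{s:one} contains the proof of (C). For background on hereditary algebras, see~\cite{ARS97,Rin84}.

\section{Setup}\label{s:setup}

Throughout, $K$ is an algebraically closed field and $Q$ is a connected acyclic quiver with vertices $1,\dots,n$. By \emph{tame} we mean extended Dynkin. For finite dimensional $KQ$-modules we write $\hom(X,Y)$ and $\ext(X,Y)$ for the dimensions of $\Hom(X,Y)$ and $\Ext^1(X,Y)$. The Euler form $\langle X,Y\rangle=\hom(X,Y)-\ext(X,Y)$ depends only on dimension vectors. The standard basis vectors of $\Z^n$ are denoted by $\eps_i$. For $X$ indecomposable and not projective, the AR-formulas read
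\begin{equation}\label{e:AR}
\ext(X,Z)=\hom(Z,\tau X),\qquad \ext(Z,\tau X)=\hom(X,Z).
\end{equation}
An object is \emph{rigid} if it has no self-extensions, \emph{exceptional} if it is rigid and indecomposable, and \emph{Schurian} if its endomorphism ring is $K$. For a statement $P$, we put $[P]=1$ if $P$ holds and $[P]=0$ otherwise.

Let $\C$ be the cluster category of $Q$~\cite{BMRRT06}. Its indecomposable objects are the indecomposable $KQ$-modules and the shifted projectives $P_j[1]$, and $\tau=[1]$ in $\C$. The number $e(X,Y)=\dim\Ext^1_{\C}(X,Y)$ is symmetric in $X$ and $Y$. For modules $X,Y$ we have
$$e(X,Y)=\ext(X,Y)+\ext(Y,X),\qquad e(P_j[1],Y)=\dim Y_j.$$

Let $T=T_1\oplus\dots\oplus T_n$ be a basic cluster-tilting object and $\Lambda=\End_{\C}(T)^{\opp}$. By~\cite{BMR07}, the functor $X\mapsto\clu X=\Hom_{\C}(T,X)$ induces an equivalence from $\C/\add(\tau T)$ to $\Lambda$-mod, and $\tau\clu X\cong\clu{\tau X}$ for indecomposable $X\notin\add(\tau T)$. We have
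$$\dv\clu X=(e(\tau T_i,X))_i.$$
Accordingly, we often index coordinates by the indecomposable summands of $\tau T$.

\begin{lemma}\label{l:ext}
\begin{enumerate}[(a)]
\item Let $X,Y\notin\add(\tau T)$ be indecomposable objects with $e(X,Y)=0$. Then $\Ext^1_\Lambda(\clu X,\clu Y)=0$.
\item Let $0\to A\to W\to B\to0$ be a non-split exact sequence of $\Lambda$-modules, where $A$ and $B$ are indecomposable and $\Hom_\Lambda(A,B)=0$. Then $W$ is indecomposable.
\end{enumerate}
\end{lemma}
\begin{proof}
The dual of $\Ext^1_\Lambda(\clu X,\clu Y)$ is a quotient of $\Hom_\Lambda(\clu Y,\tau\clu X)$, and hence of $\Hom_{\C}(Y,\tau X)=0$. This gives (a). In (b), every endomorphism of $W$ preserves $A$. So if $W=W_1\oplus W_2$ with both summands nonzero, then $A$ lies in one of them, say $W_1$. Now $B\cong W_1/A\oplus W_2$ forces $W_1=A$, and the sequence splits.
\end{proof}

There is a bijection $M\mapsto x_M$ from the exceptional objects of $\C$ to the cluster variables of $\A(Q)$. It takes cluster-tilting objects to clusters and respects mutation~\cite{BMR08,BMRT07,CK06}. We identify $\A(Q_\Lambda)$ with $\A(Q)$, with the $x_{\tau T_i}$ as initial cluster.

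For exceptional objects $Y$ and $M$, let $d(Y,M)$ be the exponent of $x_Y$ in the denominator of $x_M$, expanded in a cluster containing $x_Y$. It does not depend on the cluster, it is $-1$ if $M\cong Y$, and it is nonnegative otherwise~\cite[Thm.\ 6.3]{CL20}. The \emph{$d$-vectors} of $\A(Q_\Lambda)$ are the vectors
$$\dd_T(M)=(d(\tau T_i,M))_i,\qquad M\notin\add(\tau T)\text{ exceptional}.$$
Since $Q_\Lambda$ has no loops, the simple $\Lambda$-modules are rigid. Hence each individual $d$-vector is a finite sum of dimension vectors of indecomposable rigid modules.

The semifield of subtraction-free rational expressions in a cluster is the same for all clusters. By a \emph{degree function} we mean a map $v$ from this semifield to $\Z$ satisfying
$$v(fg)=v(f)+v(g),\qquad v(f+g)=\max(v(f),v(g)).$$
Any choice of integer values on one cluster extends to a unique degree function (see~\cite[\S2]{FZ07}). If we choose the value $-1$ at $x_Y$ and $0$ on the rest of a cluster, we obtain the order of the pole along $x_Y=0$. Its value at $x_M$ is $d(Y,M)$.

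\section{Wings}\label{s:wings}

In this section $Q$ is tame or wild. We fix a regular component of the AR-quiver of $KQ$, which is a tube or of type $\Z A_\infty$. Label its quasisimple modules $R_i$, $i\in\Z$, so that $\tau R_i=R_{i-1}$. For $j\geq i+2$, let $R(i,j)$ be the indecomposable module with quasi-composition factors $R_{i+1},\dots,R_{j-1}$, starting from the quasisocle. Put $R(i,i+1)=0$. The almost split sequences in the component are
\begin{equation}\label{e:mesh}
0\to R(i,j-1)\to R(i,j)\oplus R(i+1,j-1)\to R(i+1,j)\to0,\qquad j\geq i+3.
\end{equation}
The \emph{wing} $\W(a,b)$ consists of the $R(i,j)$ with $a\leq i$ and $i+2\leq j\leq b$. For an indecomposable object $Z$ of $\C$, let $\nu_Z(a,b)$ be the number of such pairs $(i,j)$ with $R(i,j)\cong Z$.

We say that $(i,j)$ and $(a,b)$ \emph{cross} if $i<a<j<b$ or $a<i<b<j$. In a tube of rank $r$ we have (see~\cite{BaM12})
\begin{equation}\label{e:tube}
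e(R(i,j),R(a,b))=\#\{t\in\Z\,:\,(i,j)\text{ crosses }(a+tr,b+tr)\}.
\end{equation}
The next two lemmas are standard in substance. We prove them so as to cover wild components too.

\begin{lemma}\label{l:additive}
Let $Z$ be an indecomposable object of $\C$ and let $b\geq a+2$. Then
$$e(R(a,b),Z)=\sum_{a<k<b}e(R_k,Z)-\nu_Z(a,b-1)-\nu_Z(a+1,b).$$
In particular, the last two terms vanish if $Z\notin\W(a,b)$.
\end{lemma}
\begin{proof}
Each sequence~\eqref{e:mesh} induces an AR-triangle $\tau X\to E\to X\to\tau X[1]$ in $\C$. The resulting sequence
$$\Hom_{\C}(X,Z[1])\to\Hom_{\C}(E,Z[1])\to\Hom_{\C}(\tau X,Z[1])$$
is exact in the middle. By the almost split property, the first map has kernel of dimension $[Z\cong\tau X]$ and the second has cokernel of dimension $[Z\cong X]$. Hence
$$e(\tau X,Z)+e(X,Z)-e(E,Z)=[Z\cong\tau X]+[Z\cong X].$$
Add these equations over all sequences~\eqref{e:mesh} with $a\leq i$ and $j\leq b$. The left hand side telescopes to $\sum_{a<k<b}e(R_k,Z)-e(R(a,b),Z)$.
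\end{proof}

\begin{lemma}\label{l:cross}
Suppose that $Y=R(0,r)$ is exceptional. For $R(a,b)$ and $R(i,j)$ in $\W(0,r)$, the number $e(R(a,b),R(i,j))$ is $1$ if $(a,b)$ and $(i,j)$ cross, and $0$ otherwise.
\end{lemma}
\begin{proof}
If the component is a tube, its rank is at least $r$. So in all cases different pairs give non-isomorphic modules in $\W(0,r)$. For $Z=R(i,j)$, Lemma~\ref{l:additive} becomes
\begin{equation}\label{e:inwing}
e(R(a,b),Z)=\sum_{a<k<b}e(R_k,Z)-[a\leq i,\ j<b]-[a<i,\ j\leq b].
\end{equation}
Taking $R(a,b)=Z=Y$ gives $e(R_k,Y)=0$ for $0<k<r$. By~\eqref{e:inwing} again, $e(-,Y)$ vanishes on the whole wing. Taking $(a,b)=(0,r)$ and $Z$ arbitrary now gives
$$\sum_{0<k<r}e(R_k,Z)=[j<r]+[i>0].$$
The modules $R(i-1,j)$ and $R(i,j+1)$ are non-split extensions showing that $e(R_i,Z)$ and $e(R_j,Z)$ are nonzero. Therefore $e(R_k,Z)=[k=i]+[k=j]$ for $0<k<r$. The right hand side of~\eqref{e:inwing} is then $[a<i<b<j]+[i<a<j<b]$.
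\end{proof}

In this situation $R(0,2)\oplus\dots\oplus R(0,r)$ is rigid, so $r-1\leq n$. Thus a regular component containing an exceptional module contains a highest one. Note also that being highest is invariant under $\tau$.

\begin{lemma}\label{l:apex}
Suppose that $Y=R(0,r)$ is an indecomposable summand of $\tau T$.
\begin{enumerate}[(a)]
\item If $V\notin\W(0,r)$ is an indecomposable summand of $\tau T$, then $e(V,-)$ vanishes on $\W(0,r)$.
\item There is an integer $m$, $0<m<r$, such that $Y'=R(0,m)$ and $Y''=R(m,r)$ lie in $\add(\tau T)$. Every summand of $\tau T$ in $\W(0,r)$ other than $Y$ lies in $\W(0,m)\cup\W(m,r)$.
\item For $z\in\Z^n$ put
$$\lambda(z)=z_{Y'}+z_{Y''}-z_Y,$$
omitting any term whose index is the zero module. Let $z$ be the dimension vector of an indecomposable $\Lambda$-module. Then $\lambda(z)\leq2$, and $\lambda(z)\leq0$ if $z_Y\neq0$.
\end{enumerate}
\end{lemma}
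\begin{proof}
Part (a) follows from $e(Y,V)=0$ and Lemma~\ref{l:additive}. By (a) and Lemma~\ref{l:cross}, the summands of $\tau T$ in the wing correspond to a maximal set of non-crossing pairs. Such a set consists of $(0,r)$ and the diagonals of a triangulation of the polygon with vertices $0,\dots,r$. For (b), let $m$ be the third vertex of the triangle with side $(0,r)$.

For (c), let $z=\dv\clu Z$ with $Z$ indecomposable. If $Z\notin\W(0,r)$, then $\lambda(z)=-e(R_m,Z)\leq0$ by Lemma~\ref{l:additive}. If $Z\in\W(0,r)$, then $z_Y=0$ and $z_{Y'},z_{Y''}\leq1$ by Lemma~\ref{l:cross}.
\end{proof}

\section{Two dimension vectors}\label{s:two}

In this section $Q$ is tame. We use two known results, restated in our notation.

\begin{theorem}\label{t:BM}\cite[Thm.\ A]{BM10}
Let $Y$ and $M$ be non-isomorphic exceptional objects of $\C$. If $Y$ is highest and $M$ lies in the tube of $Y$ but not in its wing, then $d(Y,M)=e(Y,M)-1$. In all other cases $d(Y,M)=e(Y,M)$.
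\end{theorem}

\begin{theorem}\label{t:MR}\cite[Thm.\ 4.10(b)]{MR16}
Suppose that $R(0,r)$ is a summand of $\tau T$ in a tube of rank $r$. For $0<a<r$ put $A_a=R(0,r+a)$. Then $\clu{A_a}$ is an indecomposable rigid $\Lambda$-module.
\end{theorem}

In the notation of~\cite{MR16}, the $A_a$ are the modules of $\mathcal H_0\setminus\{\operatorname{Top}_0\}$ on the ray through $\tau T_0=R(0,r)$.

Fix a tube of rank $r$ in which $Y=R(0,r)$ is a summand of $\tau T$, and take $m$ and $\lambda$ from Lemma~\ref{l:apex}. The exceptional modules in the tube outside $\W(0,r)$ are
$$M_{a,b}=R(a,r+b),\qquad 0<b\leq a<r.$$
By~\eqref{e:tube} they all have extensions with $Y$. So the summands of $\tau T$ in the tube all lie in $\W(0,r)$. For $0<a<r$ we put
$$N_a=\begin{cases}R(a,r),&a<m;\\ 0,&a=m;\\ R(0,a),&a>m.\end{cases}$$
We define vectors $h$ and $w_a$ by giving their coordinates at each indecomposable summand $V$ of $\tau T$:
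$$
(h_V,(w_a)_V)=\begin{cases}(0,\,[i<a<j]),&V=R(i,j)\in\W(0,r);\\ (e(V,R_0),\,0),&V\notin\W(0,r).\end{cases}
$$

\begin{lemma}\label{l:vectors}
We have $\dv\clu{A_a}=h+w_a$ and $\dv\clu{N_a}=w_a-\eps_Y$. Furthermore,
$$\dd_T(M_{a,b})=h+w_a+w_b-\eps_Y=\dv(\clu{A_b}\oplus\clu{N_a})=\dv(\clu{A_a}\oplus\clu{N_b}).$$
\end{lemma}
\begin{proof}
Let $V$ be an indecomposable summand of $\tau T$ outside the tube. By Lemmas~\ref{l:additive} and~\ref{l:apex}(a), $e(V,R(i,j))$ is $e(V,R_0)$ times the number of multiples of $r$ strictly between $i$ and $j$. This number is $1$ for $A_a$ and $M_{a,b}$, and $0$ for $N_a$.

For any $V=R(i,j)\in\W(0,r)$, formula~\eqref{e:tube} gives
\begin{equation}\label{e:VA}
e(V,A_a)=[i<a<j],\qquad e(V,M_{a,b})=[i<a<j]+[i<b<j].
\end{equation}
Hence $\dv\clu{A_a}=h+w_a$ and $\dv\clu{M_{a,b}}=h+w_a+w_b$. Theorem~\ref{t:BM} then gives $\dd_T(M_{a,b})$.

It remains to consider $N_a$. If $a<m$, then $e(V,N_a)=[i<a<j<r]$. By Lemma~\ref{l:apex}(b), the only summand of $\tau T$ with $i<a$ and $j=r$ is $Y$. So $\dv\clu{N_a}=w_a-\eps_Y$. The case $a>m$ is symmetric, and $w_m=\eps_Y$ by Lemma~\ref{l:apex}(b).
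\end{proof}

\begin{proposition}\label{p:two}
Let $0<b\leq a<r$ and $\dd=\dd_T(M_{a,b})$.
\begin{enumerate}[(a)]
\item If $m\in\{a,b\}$, then $\dd$ is the dimension vector of an indecomposable rigid $\Lambda$-module.
\item If $m\notin\{a,b\}$, then $\dd$ is not the dimension vector of an indecomposable $\Lambda$-module. It is the dimension vector of a rigid module with two indecomposable summands.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $N_m=0$, part (a) follows from Lemma~\ref{l:vectors} and Theorem~\ref{t:MR}.

Suppose that $m\notin\{a,b\}$. Then $\lambda$ vanishes on $h$, $w_a$ and $w_b$, so $\lambda(\dd)=1$. Also $\dd_Y=1$. By Lemma~\ref{l:apex}(c), no indecomposable module has dimension vector $\dd$.

The modules $N_a$ and $N_b$ are exceptional. Each has an extension with $Y'$ or $Y''$, so neither is a summand of $\tau T$. Thus $\clu{N_a}$ and $\clu{N_b}$ are indecomposable and rigid, as are $\clu{A_a}$ and $\clu{A_b}$. We show that one of the two direct sums in Lemma~\ref{l:vectors} is rigid.

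\noindent\textbf{Case I}: $b\leq a<m$. By~\eqref{e:VA}, $e(N_a,A_b)=[a<b<r]=0$. So $\clu{A_b}\oplus\clu{N_a}$ is rigid by Lemma~\ref{l:ext}(a).

\noindent\textbf{Case II}: $m<b\leq a$. Here $e(N_b,A_a)=[0<a<b]=0$, so $\clu{A_a}\oplus\clu{N_b}$ is rigid.

\noindent\textbf{Case III}: $b<m<a$. The vector $w_a-\eps_Y$ is supported in $\W(m,r)$, where $h+w_b$ vanishes. Hence $\clu{A_b}$ and $\clu{N_a}$ have no common composition factor. By Lemma~\ref{l:ext}(b), a non-split extension between them, in either direction, would be indecomposable with dimension vector $\dd$. We have excluded this, so $\clu{A_b}\oplus\clu{N_a}$ is rigid.
\end{proof}

\begin{theorem}\label{t:tame}
Let $Q$ be tame and let $T$ be a cluster-tilting object in $\C$.
\begin{enumerate}[(a)]
\item Every $d$-vector of $\A(Q_\Lambda)$ is the dimension vector of a rigid $\Lambda$-module with at most two indecomposable direct summands.
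\item Let $r_1,\dots,r_s$ be the ranks of the tubes containing a highest summand of $T$. Exactly $\sum_{i=1}^s\binom{r_i-1}{2}$ non-initial cluster variables have a $d$-vector which is not the dimension vector of an indecomposable $\Lambda$-module. The $d$-vector of every other non-initial cluster variable is the dimension vector of an indecomposable rigid $\Lambda$-module.
\end{enumerate}
In particular, $\ell(T)=2$ if $T$ has a highest summand which is not quasisimple, and $\ell(T)=1$ otherwise.
\end{theorem}
\begin{proof}
Let $M\notin\add(\tau T)$ be exceptional. Unless $M$ is a module $M_{a,b}$ in one of the $s$ tubes, Theorem~\ref{t:BM} gives $\dd_T(M)=\dv\clu M$, and $\clu M$ is indecomposable and rigid. The modules $M_{a,b}$ are covered by Proposition~\ref{p:two}. In a tube of rank $r$, there are $\binom{r-1}{2}$ pairs $0<b\leq a<r$ with $a\neq m$ and $b\neq m$.
\end{proof}

\section{Denominators in an arbitrary cluster}\label{s:denominators}

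In this section $Q$ is of any representation type. Put $u_j=x_{P_j[1]}$. For an exceptional module $M$ over $K=\mathbb C$, the Caldero--Chapoton formula~\cite{CC06,CK06} states that
\begin{equation}\label{e:CC}
x_M=\sum_z\chi(\operatorname{Gr}_z(M))\prod_{j}u_j^{-\langle z,\eps_j\rangle-\langle\eps_j,\dv M-z\rangle},
\end{equation}
where $\operatorname{Gr}_z(M)$ is the variety of submodules with dimension vector $z$. Since $M$ is rigid, these varieties have no odd cohomology~\cite{Qin12,CEFR21}. So $\chi(\operatorname{Gr}_z(M))>0$ whenever $\operatorname{Gr}_z(M)$ is nonempty.

We also use Schofield's formula~\cite[Thm.\ 5.4]{Sch92}, which holds in every characteristic by~\cite{CB96}. A rigid module $M$ has a dense orbit in its representation space, and for such $M$ the formula says that
\begin{equation}\label{e:schofield}
\min_{\dv E'=\alpha}\hom(E',M)=\max_{M'\subseteq M}\langle\alpha,\dv M'\rangle
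\end{equation}
for every dimension vector $\alpha$. By the same papers, the dimension vectors of exceptional modules and of their submodules do not depend on $K$, and neither does $\ext$ between exceptional modules. We may therefore use~\eqref{e:CC} over any $K$, as a sum with positive coefficients over the dimension vectors of the submodules of $M$.

\begin{proposition}\label{p:formula}
Let $Y$ and $M$ be exceptional $KQ$-modules. Then $d(Y,P_j[1])=\dim Y_j$ for all $j$, and
\begin{equation}\label{e:formula}
d(Y,M)=\max_{M'\subseteq M}\bigl(-\langle M',Y\rangle-\langle Y,M/M'\rangle\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $v$ be the degree function with $v(u_j)=\dim Y_j$. By~\eqref{e:CC}, $v(x_M)$ is the right hand side of~\eqref{e:formula}. It is therefore enough to show that $v(x_Y)=-1$, and that $v(x_V)=0$ for every exceptional $V\not\cong Y$ with $e(Y,V)=0$. If $V=P_j[1]$, then $v(x_V)=e(Y,V)=0$.

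Let $V$ be an exceptional module with $e(Y,V)=0$, possibly $Y$ itself, and let $V'\subseteq V$. Since $KQ$ is hereditary, $\Ext^1(V',Y)$ is a quotient of $\Ext^1(V,Y)$ and $\Ext^1(Y,V/V')$ is a quotient of $\Ext^1(Y,V)$. Both therefore vanish, and
$$v(x_V)=-\min_{V'\subseteq V}\bigl(\hom(V',Y)+\hom(Y,V/V')\bigr).$$
If $V\not\cong Y$, then $\Hom(V,Y)=0$ or $\Hom(Y,V)=0$ by~\cite[Cor.\ 4.2]{HR82}. So the minimum is $0$, attained at $V'=V$ or at $V'=0$. If $V=Y$, then the inclusion of $V'$ and the projection to $V/V'$ are not both zero. As $\End(Y)=K$, the minimum is $1$.
\end{proof}

The next corollary compares a special $\Hom$-space with a generic one. The idea of measuring $e-d$ in this way is due to Fei~\cite[Thm.\ A]{Fei}, who works with presentations over the Jacobian algebra. We need a version over $KQ$.

\begin{corollary}\label{c:defect}
Let $0\to Y\to E\to X\to0$ be an almost split sequence of $KQ$-modules with $Y$ exceptional, and let $M\not\cong Y$ be an exceptional module. Then
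$$e(Y,M)-d(Y,M)=\hom(E,M)-\min_{\dv E'=\dv E}\hom(E',M).$$
In particular, $d(Y,M)=e(Y,M)$ if $E$ is rigid.
\end{corollary}
\begin{proof}
By~\eqref{e:AR}, $-\langle M',Y\rangle=\langle X,M'\rangle$. So the expression maximised in~\eqref{e:formula} equals $\langle E,M'\rangle-\langle Y,M\rangle$, and~\eqref{e:schofield} gives
$$d(Y,M)=\min_{E'}\hom(E',M)-\langle Y,M\rangle.$$
Since $M\not\cong Y$, we have $\hom(E,M)=\hom(X,M)+\hom(Y,M)$. As $\hom(X,M)=\ext(M,Y)$, it follows that $e(Y,M)=\hom(E,M)-\langle Y,M\rangle$. Finally, a rigid $E$ has a dense orbit, so it attains the minimum.
\end{proof}

\section{Wild case}\label{s:wild}

In this section $Q$ is wild. Fix a highest module $Y=R(0,r)$, and put
$$X=R(1,r+1),\qquad U=R(0,r+1),\qquad E=U\oplus R(1,r).$$
Then $X$ is exceptional, $U$ is not rigid, and we have the almost split sequence
\begin{equation}\label{e:YEX}
0\to Y\to E\to X\to0.
\end{equation}
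Let $X^\perp$ be the category of modules $Z$ with $\Hom(X,Z)=0=\Ext^1(X,Z)$. It is an exact abelian subcategory closed under extensions, and it is equivalent to the module category of a hereditary algebra with $n-1$ simple modules~\cite{GL91}. The dimension vectors of its objects, together with $\dv X$, span $\Z^n$.

Applying $\Hom(X,-)$ to~\eqref{e:YEX} shows that $E\in X^\perp$, because the connecting map $\End(X)\to\Ext^1(X,Y)$ is bijective. By~\eqref{e:AR}, $\Hom(Z,Y)=0=\Ext^1(Z,Y)$ for $Z\in X^\perp$. Hence
\begin{equation}\label{e:EX}
\hom(Z,X)=\hom(Z,E),\qquad\ext(Z,X)=\ext(Z,E)\qquad\text{for }Z\in X^\perp.
\end{equation}

The description of $X^\perp$ in the following proof goes back to Strauss~\cite{Str91}. We include arguments for the parts that we use.

\begin{lemma}\label{l:Z}
For every integer $c$ there is an exceptional module $Z\in X^\perp$ such that
\begin{enumerate}[(a)]
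\item $\Hom(Z,X)=0$;
\item $e(R_k,Z)=0$ for $1<k<r$;
\item $\ext(Z,X)-\hom(E,Z)>c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z\in X^\perp$ be indecomposable and not in $\W(1,r)$. The almost split sequences in the wing of $X$ start in $\W(1,r)$, so $\hom(-,Z)$ is additive on them. The same holds for $\langle-,Z\rangle$, and hence for $\ext(-,Z)$. Thus
$$\sum_{k=2}^r\hom(R_k,Z)=\hom(X,Z)=0,\qquad\sum_{k=2}^r\ext(R_k,Z)=\ext(X,Z)=0.$$
With~\eqref{e:AR}, this shows that for $1<k<r$ there are no nonzero maps or extensions between $Z$ and $R_k$ in either direction. The same then holds between $Z$ and each module in $\W(1,r)$.

Let $\B$ be the block of $X^\perp$ containing $U$. By the above, $\B$ contains no module of $\W(1,r)$, its objects satisfy (b), and they have no maps or extensions with $R(1,r)$. It is the module category of a connected hereditary algebra. Since $U$ is not rigid, $\B$ is of infinite type and $U$ is regular in $\B$.

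We claim that $\B$ is wild. Suppose that it is tame, and let $\delta\in\mathbb N^n$ be the dimension vector over $KQ$ of a homogeneous quasisimple object of $\B$. For the symmetrised Euler form, $\delta$ is orthogonal to every object of $X^\perp$. Also $\langle X,\delta\rangle=0$, while $\langle\delta,X\rangle=\langle\delta,U\rangle=0$ by~\eqref{e:EX} and the regularity of $U$ in $\B$. So $\delta$ is a nonzero nonnegative radical vector for the connected quiver $Q$. This makes $Q$ tame, a contradiction.

Let $I$ be an indecomposable injective object of $\B$. For $j\geq0$ put
$$Z_j=\tau_{\B}^jI,\qquad h_j=\hom(U,Z_j)=\hom(\tau_{\B}^{-j}U,I).$$
The sum of the $h_j$ over all choices of $I$ is the length of $\tau_{\B}^{-j}U$ in $\B$. For a nonzero regular module over a connected wild hereditary algebra, this length grows exponentially with $j$~\cite{DR81,PT90}. We can therefore choose $I$ so that $h_{j+1}-h_j$ is not bounded above.

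Each $Z_j$ is preinjective in $\B$. So it is exceptional, and $\hom(Z_j,X)=\hom(Z_j,U)=0$. Finally, $\hom(E,Z_j)=h_j$ and
$$\ext(Z_j,X)=\ext(Z_j,U)=\hom(U,\tau_{\B}Z_j)=h_{j+1}.$$
Thus a suitable $Z_j$ has all the required properties.
\end{proof}

In tame type $e(Y,M)-d(Y,M)$ is at most $1$. In wild type it is unbounded for every highest $Y$, even if $M$ is subject to further conditions.

\begin{proposition}\label{p:unbounded}
For every $c\geq0$ there is an exceptional module $M$ such that $e(R_k,M)=0$ for $1<k<r$ and $e(Y,M)-d(Y,M)>c$.
\end{proposition}
\begin{proof}
Take $Z$ as in Lemma~\ref{l:Z} and put $p=\ext(Z,X)>0$. Form the universal extension
$$0\to X^p\to M\to Z\to0,$$
for which the connecting map $\Hom(X^p,X)\to\Ext^1(Z,X)$ is bijective. Applying $\Hom(-,X)$ gives $\Hom(M,X)=0=\Ext^1(M,X)$. Applying $\Hom(-,Z)$ gives $\Hom(M,Z)\cong K$ and $\Ext^1(M,Z)=0$. Hence $\End(M)\cong K$ and $M$ is exceptional. Also $M\not\cong Y$, since $\Hom(X,Y)=0$. For $1<k<r$ we have $e(R_k,X)=0$ by Lemma~\ref{l:cross} applied to $X$, and $e(R_k,Z)=0$. So $e(R_k,M)=0$.

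Consider the following conditions on a point $E'$ of the representation space of dimension vector $\dv E$:
$$E'\in X^\perp,\qquad\hom(E',Z)\leq\hom(E,Z),\qquad\hom(E',E)<\hom(E,E).$$
Each is open, by semicontinuity, and the first two hold at $E$. Suppose that the third holds nowhere. Then $\hom(E',E)$ is constant near $E$, so the spaces $\Hom(E',E)$ form a vector bundle there. The identity of $E$ extends to a local section, which is invertible near $E$. Thus the orbit of $E$ is open and $E$ is rigid, which is false. Since the representation space is irreducible, some $E'$ satisfies all three conditions.

By~\eqref{e:EX}, this $E'$ has $\hom(E',X)\leq\hom(E,X)-1$. Therefore
\begin{align*}
\hom(E',M)&\leq p\hom(E',X)+\hom(E',Z)\\
&\leq\hom(E,X^p)-p+\hom(E,Z)\\
&<\hom(E,M)-c.
\end{align*}
Now apply Corollary~\ref{c:defect}.
\end{proof}

\begin{theorem}\label{t:wild}
Let $Q$ be wild, and suppose that the cluster-tilting object $T$ has a highest summand which is not quasisimple. Then for every $c\geq 0$ there is a $d$-vector of $\A(Q_\Lambda)$ which is not a sum of $c$ or fewer dimension vectors of indecomposable $\Lambda$-modules. In particular, $\ell(T)=\infty$.
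\end{theorem}
\begin{proof}
There is a highest summand $Y=R(0,r)$ of $\tau T$ with $r\geq3$. Take $m$, $Y'$, $Y''$ and $\lambda$ from Lemma~\ref{l:apex}.

We claim that there are exceptional modules $M$ with $e(R_m,M)=0$ and with $e(Y,M)-d(Y,M)$ arbitrarily large. For $m>1$ this is Proposition~\ref{p:unbounded}. For $m=1$ we use the duality $D=\Hom_K(-,K)$. It preserves $e$, and it preserves $d$ by~\eqref{e:formula}. The $KQ^{\opp}$-module $DY$ is highest, and $DR_1$ is its quasi-composition factor in position $r-1>1$. So the claim follows from Proposition~\ref{p:unbounded} for $DY$.

There are infinitely many such $M$. Choose one which is neither in $\W(0,r)$ nor a summand of $\tau T$, and for which $e(Y,M)-d(Y,M)>2c$.

If $Y'\neq0$, the almost split sequence starting at $Y'$ has middle term $R(0,m+1)\oplus R(1,m)$. If $Y''\neq0$, the one starting at $Y''$ has middle term $\tau^{-1}(R(m-1,r)\oplus R(m,r-1))$. Both middle terms are rigid by Lemma~\ref{l:cross}. Using Corollary~\ref{c:defect} and then Lemma~\ref{l:additive}, we obtain
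\begin{align*}
\lambda(\dd_T(M))&=e(Y',M)+e(Y'',M)-d(Y,M)\\
&=e(Y,M)-e(R_m,M)-d(Y,M)>2c.
\end{align*}
By Lemma~\ref{l:apex}(c), $\lambda$ is at most $2$ on the dimension vector of an indecomposable $\Lambda$-module. The result follows.
\end{proof}

Recall that a vertex of a tame quiver is \emph{extending} if the minimal positive imaginary root takes the value $1$ there.

\begin{corollary}\label{c:trees}
Suppose that $Q$ has a full subquiver $Q'$ obtained from a tame quiver with a tube of rank at least $3$ by joining one new vertex to an extending vertex, and to no other vertex. Then $\ell(T)=\infty$ for some cluster-tilting object $T$ in $\C$. This applies to every wild tree in which all vertices have valency at most $3$.
\end{corollary}
\begin{proof}
Suppose first that $Q=Q'$, and let $i$ be the extending vertex. The dimension vectors of the quasisimple modules in the tube add up to the minimal positive imaginary root, so only one of them is nonzero at $i$. Hence there is an almost split sequence in the tube whose end terms are quasisimple and vanish at $i$. Its middle term $V$ is exceptional.

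The algebra $KQ$ is a one-point extension or coextension of the tame algebra, by copies of the projective or injective module at $i$. So the sequence stays almost split over $KQ$~\cite[2.5]{Rin84}. Its terms lie on cycles of nonzero non-isomorphisms, so they are regular. Thus $V$ has quasilength $2$, and its component contains a highest module which is not quasisimple. Complete this module to a cluster-tilting object and apply Theorem~\ref{t:wild}.

In general, let $\Lambda'$ be the algebra just obtained for $Q'$. Apply to $Q$ a sequence of mutations taking $Q'$ to $Q_{\Lambda'}$. This gives a cluster-tilted algebra $\Lambda$ whose quiver contains $Q_{\Lambda'}$ as a full subquiver. The quotient of $\Lambda$ by the other vertices is cluster-tilted~\cite{BMR08}. It is isomorphic to $\Lambda'$, since cluster-tilted algebras are determined by their quivers~\cite{BIRS11}. Mutating only at vertices of $Q_{\Lambda'}$ shows that the $d$-vectors of $\A(Q_{\Lambda'})$, extended by zeros, are $d$-vectors of $\A(Q_\Lambda)$. Any $\Lambda$-module with such a dimension vector is a $\Lambda'$-module, so the first statement follows.

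The minimal wild trees are the star with five leaves and the trees obtained by attaching a leaf at an extending vertex of $\widetilde D_4,\dots,\widetilde D_8$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$ (see the list of hyperbolic diagrams in~\cite{CCC10}). The star and the tree coming from $\widetilde D_4$ have a vertex of valency at least $4$. All the other tame quivers listed have a tube of rank at least $3$.
\end{proof}

\section{A counter-example with four vertices}\label{s:example}

We now give an explicit instance of unboundedness. It can be checked using Proposition~\ref{p:formula} alone. The quiver is that of~\cite[Ex.\ 6.1]{MR16} with one arrow doubled.

\begin{example}\label{ex:four}
Let $Q$ be the quiver on the left below, where a label indicates the number of parallel arrows. Mutation at $2$ followed by mutation at $3$ gives the quiver $Q_\Lambda$ on the right.
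$$
\xymatrix{2\ar[r]&3\ar[d]\\ 1\ar[u]\ar[r]_{(2)}&4}
\qquad\qquad\qquad
\xymatrix{2\ar[r]&3\ar[dl]\\ 1\ar[r]_{(3)}&4\ar[u]}
$$
The two new cluster variables have denominators $u_2$ and $u_2u_3$. Hence
$$\tau T=P_1[1]\oplus S_2\oplus Y\oplus P_4[1],$$
where $S_2$ is the simple module at $2$ and $\dv Y=(0,1,1,0)$.

For $p\geq1$, let $M$ be the module with dimension vector $(p,0,p+1,p+1)$ in which $3\to4$ acts as the identity and the restriction to $1\rightrightarrows4$ is an indecomposable preprojective Kronecker module. Then $\End(M)=K$ and $\langle M,M\rangle=1$, so $M$ is exceptional. Letting $z$ run over the dimension vectors of its submodules, we get from~\eqref{e:formula}
\begin{align*}
d(S_2,M)&=\max_z\,(z_1+p+1-z_3)=2p+1,\\
d(Y,M)&=\max_z\,(z_1-z_3+p+1-z_4)=p+1.
\end{align*}
The first maximum is attained at $z=(p,0,0,p+1)$. The second is attained at $z=0$, since the Kronecker maps are injective and so $z_1\leq z_4$. Therefore
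$$\dd_T(M)=(p,\,2p+1,\,p+1,\,p+1).$$
In a representation of $Q_\Lambda$ with this dimension vector, the only map involving the vertex $2$ has a kernel of dimension at least $p$. So $p$ copies of the simple module at $2$ split off, and there are at least $p+1$ indecomposable summands.
\end{example}

\section{One dimension vector}\label{s:one}

In this section we prove (C), which shows that no example like the above has fewer vertices. At first $Q$ is arbitrary, and we study the transposed vector
$$\dd^*_T(M)=(d(M,\tau T_i))_i.$$
This is the compatibility vector of~\cite{Fei}, where it is also compared with Schur representations. We realise it by carrying a stable module along mutations. This use of reflection functors is in the spirit of~\cite{DWZ08,Nag13}.

We regard $\Lambda$-modules as contravariant functors on $\add T$, so that $(\dv N)_i=\dim N(T_i)$. For each $k$ there are exchange triangles~\cite{BMRRT06}
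$$T_k'\xrightarrow{f}B_k\xrightarrow{g}T_k\to T_k'[1],\qquad T_k\to B_k'\to T_k'\to T_k[1],$$
where $f$ and $g$ are left and right $\add(T/T_k)$-approximations respectively. Let $T'$ be obtained from $T$ by replacing $T_k$ with $T_k'$, and let $\Lambda'=\End_{\C}(T')^{\opp}$.

Let $b_{ik}$ be the multiplicity of $T_i$ in $B_k$ minus its multiplicity in $B_k'$. By~\cite{BMR08}, $B_k$ and $B_k'$ have no common summand, the matrix $(b_{ij})$ is skew-symmetric, and the matrix $(b'_{ij})$ for $T'$ is its mutation at $k$. Write $a_+=\max(a,0)$. For $v,z\in\Z^n$ put
$$v_k^{\pm}=\sum_i(\pm b_{ik})_+\,v_i,\qquad\omega_T(v,z)=\sum_{i,j}v_ib_{ij}z_j.$$
Thus $\omega_T(v,\eps_k)=v_k^+-v_k^-$. Let $\sigma$ be the linear involution of $\Z^n$ replacing $z_k$ by $z_k^+-z_k$. Matrix mutation is given by $b'_{ik}=-b_{ik}$ and $b'_{ij}=b_{ij}+(b_{ik})_+b_{kj}+b_{ik}(-b_{kj})_+$ for $i,j\neq k$. Checking on basis vectors, we get
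\begin{equation}\label{e:omega}
\omega_{T'}(\sigma v,\sigma z)=\omega_T(v,z).
\end{equation}

Let $\X$ be the category of $\Lambda$-modules $N$ with $N(g)$ injective, and let $\X'$ be the category of $\Lambda'$-modules $N'$ with $N'(f)$ surjective. Both are closed under extensions.

\begin{lemma}\label{l:reflection}
There are mutually inverse equivalences $F\colon\X\to\X'$ and $G\colon\X'\to\X$ which preserve short exact sequences. The functor $G$ preserves injective maps, and $\dv FN=\sigma(\dv N)$ for $N\in\X$.
\end{lemma}
\begin{proof}
Let $F\colon\Lambda\text{-mod}\to\Lambda'\text{-mod}$ be the tensor product with the bimodule $\Hom_{\C}(T',T)$. Its right adjoint $G$ is left exact, and is given by $GN'(V)=\Hom_{\Lambda'}(\Hom_{\C}(T',V),N')$. Neither functor changes the values on $\add(T/T_k)$, and the unit and counit are the identity there. As $T$ and $T'$ are rigid, the sequences
\begin{gather*}
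\Hom_{\C}(T_k,T)\to\Hom_{\C}(B_k,T)\to\Hom_{\C}(T_k',T)\to0,\\
\Hom_{\C}(T',T_k')\to\Hom_{\C}(T',B_k)\to\Hom_{\C}(T',T_k)\to0
\end{gather*}
are exact. They give exact sequences
\begin{gather*}
N(T_k)\xrightarrow{N(g)}N(B_k)\xrightarrow{FN(f)}FN(T_k')\to0,\\
0\to GN'(T_k)\xrightarrow{GN'(g)}N'(B_k)\xrightarrow{N'(f)}N'(T_k').
\end{gather*}
Hence $F$ takes values in $\X'$ and $G$ in $\X$, the unit is invertible on $\X$, and the counit is invertible on $\X'$. The formula for $\dv FN$ follows too. Exactness on $\X$ and $\X'$ follows from the snake lemma.
\end{proof}

We order $\mathbb R^2$ lexicographically.

\begin{definition}
A rigid Schurian $\Lambda$-module $N$ with dimension vector $v$ is \emph{balanced} if there is a group homomorphism $\theta\colon\Z^n\to\mathbb R^2$ such that
\begin{enumerate}[(i)]
\item the first component of $\theta$ is $\omega_T(v,-)$;
\item the kernel of $\theta$ is $\Z v$;
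\item $\theta(\dv Z)<0$ for every submodule $0\neq Z\subsetneq N$.
\end{enumerate}
\end{definition}

The simple module at $i$ is balanced. Indeed, we can take the second component of $\theta$ to be zero on $\eps_i$ and to have $\mathbb Q$-linearly independent values on the other basis vectors.

\begin{proposition}\label{p:transpose}
Let $M\notin\add(\tau T)$ be an exceptional object. Then $\dd_T^*(M)$ is the dimension vector of a rigid Schurian $\Lambda$-module.
\end{proposition}
\begin{proof}
We fix $M$ and show that, for every $T$, the vector $v=\dd^*_T(M)$ is either some $-\eps_i$ or the dimension vector of a balanced module. This suffices, since $v$ is nonnegative when $M\notin\add(\tau T)$.

The assertion holds if $M$ is a summand of $\tau T$. Any two cluster-tilting objects are connected by mutations~\cite{BMRRT06}, so it is enough to pass from $T$ to $T'$. Applying the degree function $d(M,-)$ to the exchange relation shows that $v'=\dd^*_{T'}(M)$ is obtained from $v$ by replacing $v_k$ with $\max(v_k^+,v_k^-)-v_k$. If $v=-\eps_i$ with $i\neq k$, then $v'=v$. If $v=\pm\eps_k$, then $v'=\mp\eps_k$. So we may assume that $v=\dv N\neq\eps_k$, where $N$ is balanced by means of $\theta$. By (ii), $\theta(\eps_k)\neq0$.

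\noindent\textbf{Case I}: $\theta(\eps_k)>0$. By (i) we have $v_k^+\geq v_k^-$, so $v'=\sigma v$. Since $g$ is a right approximation, $\ker N(g)$ is a submodule of $N$ concentrated at $k$. It is zero, because $\theta\leq0$ on all submodules of $N$. Thus $N\in\X$. By Lemma~\ref{l:reflection}, $N'=FN$ is rigid and Schurian, with dimension vector $v'$.

Put $\theta'=\theta\sigma^{-1}$. It satisfies (i) for $N'$ by~\eqref{e:omega}, and it clearly satisfies (ii). Also $\theta'(\eps_k)=-\theta(\eps_k)<0$. Let $0\neq Z'\subsetneq N'$ be a submodule. Since $f$ is a left approximation, replacing $Z'(T_k')$ by the image of $Z'(f)$ gives a submodule $Z_0'\in\X'$ of $Z'$. We have $\dv Z'=\dv Z_0'+t\eps_k$ with $t\geq0$, and $GZ_0'$ is a proper submodule of $N$. Hence
$$\theta'(\dv Z')=\theta(\dv GZ_0')+t\,\theta'(\eps_k).$$
Both terms are at most zero, and they are not both zero since $Z'\neq0$. So $N'$ is balanced.

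\noindent\textbf{Case II}: $\theta(\eps_k)<0$. Pass to $\C^{\opp}$, the cluster category of $Q^{\opp}$. This replaces $\Lambda$ by $\Lambda^{\opp}$, interchanges $B_j$ and $B_j'$ for all $j$, and changes the sign of $\omega_T$. The submodules of $DN$ are the duals of the quotients of $N$, so $DN$ is balanced by means of $-\theta$. Case I gives a balanced $(\Lambda')^{\opp}$-module with dimension vector $v'$. Its dual is a balanced $\Lambda'$-module.
\end{proof}

It remains to compare $\dd_T(M)$ with $\dd_T^*(M)$. Up to sign, the exchange matrix of $Q$ is the matrix of the skew-symmetric form
$$\{y,z\}=\langle y,z\rangle-\langle z,y\rangle.$$

\begin{proposition}\label{p:symmetric}
Suppose that the exchange matrix of $Q$ has rank at most two. Then
$$d(Y,M)=\max\bigl(-\langle Y,M\rangle,\,-\langle M,Y\rangle\bigr)$$
for all exceptional modules $Y$ and $M$. Moreover, $d(Y,M)=d(M,Y)$ for all exceptional objects of $\C$.
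\end{proposition}
\begin{proof}
Put $y=\dv Y$. For $M'\subseteq M$ put $z=\dv M'$ and $w=\dv M/M'$. The expression maximised in~\eqref{e:formula} is $\{y,z\}-\langle Y,M\rangle$. We must show that the maximum is attained at $M'=0$ or at $M'=M$. If it is not, there is a submodule $0\neq M'\subsetneq M$ with
$$\{y,z\}>0,\qquad\{w,y\}>0.$$
As $M$ is rigid and Schurian, $\Ext^1(M',M)=0=\Hom(M,M')$. So, as in~\cite[Thm.\ 6.1]{Sch92},
$$\{z,w\}=\langle M',M\rangle-\langle M,M'\rangle=\hom(M',M)+\ext(M,M')>0.$$

By the rank assumption, there is a linear map $\pi\colon\mathbb R^n\to\mathbb R^2$ with $\{\alpha,\beta\}=\det(\pi\alpha,\pi\beta)$. The linear relation between three vectors in the plane reads
$$\{z,w\}\,\pi y+\{w,y\}\,\pi z+\{y,z\}\,\pi w=0.$$
Let $i$ be a source of $Q$. Then $\{\alpha,\eps_i\}\geq0$ for every dimension vector $\alpha$. Also $\pi\eps_i\neq0$, since $Q$ is connected and has an arrow. Take the determinant of the above relation with $\pi\eps_i$. As its three coefficients are positive, $\pi y$, $\pi z$ and $\pi w$ are all multiples of $\pi\eps_i$. This contradicts $\{y,z\}>0$, and the formula follows.

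The formula is symmetric in $Y$ and $M$. For the remaining objects, we have $d(M,P_j[1])=\dim M_j=d(P_j[1],M)$ by Proposition~\ref{p:formula} and~\cite{CK06}, and $d(P_i[1],P_j[1])=-[i=j]$.
\end{proof}

\begin{theorem}\label{t:one}
Suppose that the exchange matrix of $Q$ has rank at most two, and let $T$ be any cluster-tilting object in $\C$. Then every $d$-vector of $\A(Q_\Lambda)$ is the dimension vector of a rigid Schurian $\Lambda$-module, so $\ell(T)=1$. In particular, this holds if $Q$ has at most three vertices, or if some vertex of $Q$ is incident with every arrow.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:symmetric} we have $\dd_T(M)=\dd_T^*(M)$, so Proposition~\ref{p:transpose} applies. A skew-symmetric matrix has rank at most two if it has size at most three, or if it is supported on one row and one column.
\end{proof}

\end{document}
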